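# The order of the best constant in interpolatory estimates for monotone polynomial approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kopotun, Leviatan and Shevchuk proved that a nondecreasing $f\in C^r[-1,1]$ can be approximated, for all large $n$, by nondecreasing polynomials of degree $\le n$ with error at most $c(r)(\varphi(x)/n)^r\omega_2(f^{(r)},\varphi(x)/n)$, where $\varphi(x)=\sqrt{1-x^2}$. We prove that the best constant $c(r)$ has exact order $r\log r$ as $r\to\infty$. The same holds for a modulus of smoothness of any fixed order, and for DeVore's uniform estimate on the class $W^r$. Without the monotonicity constraint, the corresponding constants are bounded.

## 1. Introduction and main results

Suppose that a smooth nondecreasing function on $[-1,1]$ is to be approximated by nondecreasing polynomials that agree with it at $\pm1$. The known estimates give the same rate in the degree as for unconstrained approximation. Are the constants comparable as well, or does the cost of monotonicity grow with the smoothness? We show that it grows, and we find its exact order.

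We write $\Pi_n$ for the polynomials of degree $\le n$, $\Delta^{(1)}$ for the nondecreasing functions on $[-1,1]$, and $\omega_k$ for the $k$th modulus of smoothness on $[-1,1]$. The class $W^r$ consists of the functions whose $(r-1)$st derivative is Lipschitz. Let
$$\varphi(x):=\sqrt{1-x^2},\qquad \rho_n(x):=\frac{\varphi(x)}n+\frac1{n^2},\qquad E_n^{(1)}(f):=\inf_{P\in\Pi_n\cap\Delta^{(1)}}\|f-P\|_\infty .$$

DeVore [2] proved that $E_n^{(1)}(f)\le c(r)n^{-r}\|f^{(r)}\|_\infty$ for $f\in W^r\cap\Delta^{(1)}$. The first interpolatory estimate, with the bound $c\,\omega_2(f,\varphi/n)$, is due to DeVore and Yu [4]. Kopotun, Leviatan and Shevchuk extended it to smooth functions.

**Theorem 1.1** ([8, Theorem 1.2]). *For each $r\in\mathbb N$ there is a constant $c(r)$ such that, if $f\in C^r[-1,1]\cap\Delta^{(1)}$ and $n\ge\mathcal N(f,r)$, then some $P_n\in\Pi_n\cap\Delta^{(1)}$ satisfies*
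$$|f(x)-P_n(x)|\le c(r)\Big(\frac{\varphi(x)}n\Big)^r\omega_2\Big(f^{(r)},\frac{\varphi(x)}n\Big),\qquad |x|\le1,\tag{1.1}$$
$$|f(x)-P_n(x)|\le c(r)\varphi^{2r}(x)\,\omega_2\Big(f^{(r)},\frac{\varphi(x)}n\Big),\qquad 1-n^{-2}\le|x|\le1.\tag{1.2}$$

Here $\mathcal N$ has to depend on $f$. For later developments, see the survey [9], the convex analog [7], and the unconstrained results with Hermite interpolation in [10]. These papers do not track the dependence of the constants on $r$, and we know of no result on its order, even for DeVore's estimate.

More is known without constraints. Trigub's pointwise estimate for $W^r$ has the Favard constant $K_r\le\pi/2$ in its main term (see [12, Section 2]). The behavior of the constants in the theorems of Timan and Brudnyi is posed as a problem in [12, Section 4].

Our main results are the next two theorems. The proof of the first does not single out $k=2$, so we state it for every $k$, without trying to minimize $r$.

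**Theorem 1.2.** *Let $k\in\mathbb N$, $r\ge k+5$ and $f\in C^r[-1,1]\cap\Delta^{(1)}$. For every $n\ge\mathcal N(f,k,r)$ there is $P_n\in\Pi_n\cap\Delta^{(1)}$ such that*
$$|f(x)-P_n(x)|\le c(k)\,r\log r\,\Big(\frac{\varphi(x)}n\Big)^r\omega_k\Big(f^{(r)},\frac{\varphi(x)}n\Big),\qquad |x|\le1.\tag{1.3}$$

**Theorem 1.3.** *There are absolute constants $c>0$ and $r_0$ such that, for each $r\ge r_0$, some $f\in W^r\cap\Delta^{(1)}$ with $\|f^{(r)}\|_\infty\le1$ satisfies*
$$\limsup_{n\to\infty}n^rE_n^{(1)}(f)\ge c\,r\log r .$$

The function in Theorem 1.3 does not depend on $n$, so the dependence of $\mathcal N$ on $f$ is of no help against it. Apply that theorem with $r+k$ in place of $r$, use $\omega_k(f^{(r)},t)\le t^k\|f^{(r+k)}\|_\infty$, and use Theorem 1.1 for $r\le6$. This gives the following.

**Corollary 1.4.** *Estimate (1.1) holds for all $r\ge1$ with $c(r)=c\,r\log(r+1)$, where $c$ is absolute. This order cannot be improved as $r\to\infty$, and neither can the order $r\log r$ in (1.3), for any fixed $k$.*

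Theorem 1.2 with $k=1$ and $r-1$ in place of $r$, together with Theorem 1.3, settles the order of the constants in DeVore's estimate and in [8, Corollary 1.4].

**Corollary 1.5.** *The suprema of*
$$\limsup_{n\to\infty}n^rE_n^{(1)}(f)\qquad\text{and}\qquad\limsup_{n\to\infty}n^r\inf_{P\in\Pi_n\cap\Delta^{(1)}}\Big\|\frac{f-P}{\varphi^r}\Big\|_\infty$$
*over $f\in W^r\cap\Delta^{(1)}$ with $\|f^{(r)}\|_\infty\le1$ both have exact order $r\log r$ as $r\to\infty$.*

The growth is caused by monotonicity alone. By Theorem 4.1 below, (1.3) holds for unconstrained polynomials without the factor $r\log r$.

We do not claim (1.2) for the polynomials of Theorem 1.2. It can be retained at the price of a term that matters only within $O_r(n^{-2})$ of the endpoints.

**Theorem 1.6.** *The polynomials in Theorem 1.1 can be chosen so that (1.2) holds, with a constant depending only on $r$, and (1.1) holds with $c(r)$ replaced by*
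$$c\,r\log(r+1)+\frac{c_1(r)}{(1+n\varphi(x))^r},$$
*where $c$ is absolute.*

Section 2 fixes notation, and Section 3 contains two lemmas on entire functions. In Section 4 we construct one-sided polynomial approximations. Section 5 provides a partition of unity, which is used in Section 6 to obtain a non-interpolatory form of (1.3). There we majorize each piece of $f'$ and multiply the majorant by the number that restores its integral. This takes the place of the splitting into "small" and "big" parts in [2, 8]. In Section 7 the two approximations are joined, and Section 8 constructs the function behind the lower bound. The theorems are proved in Section 9.

Several tools are borrowed. The reduction to truncated powers is standard in this subject (see [5]). Approximating them by integrals over vertical lines is familiar from the theory of Beurling–Selberg functions (see, e.g., [11]). Lemmas 3.2 and 8.1 adapt classical arguments on quasianalytic classes (see, e.g., [6, Section 1.3]).

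We have not been able to answer the following question.

**Open Problem 1.7.** *Can the term containing $c_1(r)$ be omitted in Theorem 1.6?*

## 2. Notations

The letter $c$ stands for positive constants that depend at most on $k$, and never on $r$. The letter $C$ stands for constants that may also depend on $r$ and $f$, but not on $n$ or $x$. We put $\operatorname{sinc}z:=(\sin z)/z$.

We often use the inequality $\omega_k(u,\lambda t)\le(1+\lambda)^k\omega_k(u,t)$, and we need three classical facts (see [3, 5]). Let $u\in C[-1,1]$.

- By Brudnyi's theorem [1], for $n\ge4k$ there is $Q\in\Pi_{\lfloor n/4\rfloor}$ with
$$|u(x)-Q(x)|\le c\,\omega_k(u,\rho_n(x)),\qquad |x|\le1.\tag{2.1}$$
- By Whitney's theorem and [5, (6.17), p. 235], for $x_0\in[-1,1]$ and $0<h\le1$ there is $\ell_0\in\Pi_{k-1}$ with
$$|u(x)-\ell_0(x)|\le c\,(1+|x-x_0|/h)^k\omega_k(u,h),\qquad |x|\le1.\tag{2.2}$$
- By the inequalities of Chebyshev and Nikolskii, if $q\in\Pi_N$, $I$ is an interval and $x_0\in I$, then
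$$|q(x)|\le c(N+1)^2\Big(2+\frac{4|x-x_0|}{|I|}\Big)^N\frac1{|I|}\int_I|q|,\qquad x\in\mathbb R.\tag{2.3}$$

Let $\mathcal E_\lambda$ be the space of real continuous functions on $\mathbb R$, of at most polynomial growth, whose spectrum (the support of the Fourier transform) lies in $[-\lambda,\lambda]$. Its bounded elements are the restrictions to $\mathbb R$ of the real entire functions that are $O(e^{\lambda|\operatorname{Im}z|})$.

Given $n$, put
$$X(s):=\cos(s/n),\qquad\sigma(s):=|\sin(s/n)|=\varphi(X(s)),\qquad d\nu(s):=\sigma(s)\,ds/n.$$
If $F(s)=O(s^{-2})$ at infinity, define $F^\sharp$ on $[-1,1]$ by
$$F^\sharp(X(s)):=\sum_{l\in\mathbb Z}\big(F(2\pi nl+s)+F(2\pi nl-s)\big).$$
If also $F\in\mathcal E_\lambda$, then $F^\sharp$ is a polynomial of degree $\le\lambda n$, by Poisson summation. Moreover,
$$\int_x^1F^\sharp=\int_{\{t:\,X(t)\ge x\}}F\,d\nu.\tag{2.4}$$

When an integer $p$ has been fixed, we write $H_t(z):=(X(z)-X(t))^p/p!$. Note that, for real $t,\tau,\alpha,\beta$,
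$$|X(t+i\tau)-X(t)|\le\frac{|\tau|}ne^{|\tau|/2n}\Big|\sin\Big(\frac tn+\frac{i\tau}{2n}\Big)\Big|,\qquad|\sin(\alpha+i\beta)|^2=\sin^2\alpha+\sinh^2\beta.\tag{2.5}$$

## 3. Auxiliary results on entire functions

**Lemma 3.1.** *Let $t\in\mathbb R$, and let $H$ and $\Omega$ be real entire functions that are $O(e^{\lambda|\operatorname{Im}z|})$. Suppose that $\Omega$ has no zeros on $t+i\mathbb R$, that $H/\Omega$ is integrable over this line, and that*
$$J:=\int_{\mathbb R}\Big|\frac{H(t+i\tau)}{\Omega(t+i\tau)}\Big|\frac{d\tau}{|\tau|}<\infty.$$
*Then there is $A\in\mathcal E_\lambda$ with $|H(s)\mathbf 1_{(t,\infty)}(s)-A(s)|\le J|\Omega(s)|$ for all $s\in\mathbb R$.*

*Proof.* Let
$$\Gamma(z):=\frac1{2\pi i}\int_{t-i\infty}^{t+i\infty}\frac{H(\zeta)\,d\zeta}{\Omega(\zeta)(\zeta-z)}.$$
Put $A:=\Omega\Gamma$ for $\operatorname{Re}z<t$ and $A:=\Omega\Gamma+H$ for $\operatorname{Re}z>t$. By the jump formula, $A$ extends to an entire function, and it is real on $\mathbb R$ by symmetry.

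Clearly $A(z)=O\big(e^{\lambda|\operatorname{Im}z|}(1+|\operatorname{Re}z-t|^{-1})\big)$. Averaging the subharmonic function $|A|^{1/2}$ over unit discs gives $A(z)=O(e^{\lambda|\operatorname{Im}z|})$. Finally, $|\Gamma(s)|\le J$ for real $s\ne t$, and the case $s=t$ follows by continuity. ∎

In our applications $A$ is measurable in $t$ and bounded uniformly in $t$. Hence its integrals with respect to $t$ also belong to $\mathcal E_\lambda$.

**Lemma 3.2.** *Let $r\ge6$ and $\Lambda(z):=\prod_{l=1}^{4r}\operatorname{sinc}(z/l)$. Then $\Lambda$ is the Fourier transform of an even probability density supported in $[-3\log r,3\log r]$. For real $y$,*
$$\Lambda(iy)\ge1\qquad\text{and}\qquad|\Lambda(y)|\le2\Big(1+\frac{|y|}{8r}\Big)^{-4r}.$$

*Proof.* The density is the convolution of the uniform densities on $[-1/l,1/l]$, and $\sum_{l\le4r}1/l\le3\log r$. The first inequality is clear. For the second, note that $|y|^l|\Lambda(y)|\le l!$ for $0\le l\le4r$. Therefore
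$$\Big(1+\frac{|y|}{8r}\Big)^{4r}|\Lambda(y)|\le\sum_{l=0}^{4r}\frac{(|y|/2)^l}{l!}|\Lambda(y)|\le2.\qquad∎$$

## 4. One-sided interpolatory approximation with bounded constants

The constants $c$ in this section are independent of $m$.

**Theorem 4.1.** *Let $m\ge k+4$, $n\ge m^2$ and $h\in C^m[-1,1]$. There is a polynomial $U$ of degree $\le(1+c/m)n$ such that*
$$0\le U(x)-h(x)\le c\Big(\frac{\varphi(x)}n\Big)^m\omega_k\Big(h^{(m)},\frac{\varphi(x)}n\Big),\qquad|x|\le1.$$

Replacing $n$ by $\lfloor n/(1+c/m)\rfloor$ changes the right-hand side by a factor at most $c$. So for $n\ge cm^2$ one may take $U\in\Pi_n$.

*Proof.* Let $\omega:=\omega_k(h^{(m)},\cdot)$ and $p:=m-1$. Take $Q$ from (2.1) with $u=h^{(m)}$, and put $v:=h^{(m)}-Q$. By Taylor's formula at $-1$,
$$h=q+\tfrac12R^\sharp,\qquad R(s):=\int_0^{\pi n}v(X(t))H_t(s)\mathbf 1_{(-t,t)}(s)\,d\nu(t),$$
where $q^{(m)}=Q$, so that $q\in\Pi_n$.

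Choose $b\in\{k,k+1\}$ so that $a:=m+b$ is even, and set
$$\hat\sigma:=\sigma+\frac mn,\qquad D(z):=\operatorname{sinc}^{2k+4}\frac zm,\qquad\Omega_t(z):=\sin^a\Big(\frac zn\Big)\cos(z-t)\,D(z-t).$$
Both $H_t$ and $\Omega_t$ lie in $\mathcal E_\lambda$ with $\lambda:=1+(2k+6)/m$.

Let $0<|t|<\pi n$ and $\zeta=t+i\tau$. Then $\cos(i\tau)D(i\tau)\ge e^{|\tau|}/2$, and $|\sin(\zeta/n)|\ge\frac12\hat\sigma(t)\min\{1,|\tau|/m\}$. Hence (2.5) gives
$$\Big|\frac{H_t(\zeta)}{\Omega_t(\zeta)}\Big|\le\frac{2|\tau|^pe^{-(1-1/m)|\tau|}}{p!\,n^p|\sin(\zeta/n)|^{b+1}}\le\frac{c\,|\tau|^pe^{-(1-1/m)|\tau|}}{p!\,n^p\hat\sigma(t)^{b+1}}\Big(1+\Big(\frac m{|\tau|}\Big)^{b+1}\Big).$$
Since $p\ge b+2$, the integral in Lemma 3.1 satisfies
$$J\le\frac{c}{n^p\hat\sigma(t)^{b+1}}\cdot\frac{(p-1)!+m^{b+1}(p-b-2)!}{p!}\le\frac c{m\,n^p\hat\sigma(t)^{b+1}}.$$

For $0<t<\pi n$ we have $H_{-t}=H_t$ and $H_t\mathbf 1_{(-t,t)}=H_t\mathbf 1_{(-t,\infty)}-H_t\mathbf 1_{(t,\infty)}$. Apply Lemma 3.1 at $t$ and at $-t$, and integrate in $t$, using $|v(X(t))|\le c\,\omega(\hat\sigma(t)/n)$. We obtain $A\in\mathcal E_\lambda$ with
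$$|R(s)-A(s)|\le\frac{c\,\sigma^a(s)}{m\,n^m}\int_{-\pi n}^{\pi n}D(s-t)\Psi(t)\,dt,\qquad\Psi(t):=\frac{\omega(\hat\sigma(t)/n)}{\hat\sigma(t)^b}.$$
In particular, $A(s)=O(s^{-2})$. As $\Psi$ is even and $2\pi n$-periodic, summation gives
$$|h-q-\tfrac12A^\sharp|\le W,\qquad W(X(s)):=\frac{c\,\sigma^a(s)}{m\,n^m}(D*\Psi)(s).$$
Since $a$ is even, $W$ is a polynomial of degree $\le\lambda n$.

From $\hat\sigma(s)\le\hat\sigma(t)(1+|s-t|/m)$ and $b\ge k$ we get $\Psi(t)\le c\Psi(s)(1+|s-t|/m)^b$. Thus $D*\Psi\le cm\Psi$, and
$$W(X(s))\le c\Big(\frac\sigma n\Big)^m\Big(\frac\sigma{\hat\sigma}\Big)^b\omega\Big(\frac{\hat\sigma}n\Big)\le c\Big(\frac\sigma n\Big)^m\omega\Big(\frac\sigma n\Big).$$
The polynomial $U:=q+\frac12A^\sharp+W$ has the required properties. ∎

## 5. A partition of unity at the scale $r\log r$

In Sections 5–7, $r\ge k+5$, $A_0$ is a sufficiently large absolute constant, and
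$$L:=A_0\,r\log r,\qquad S:=rL,\qquad n\ge S,\qquad\Theta(s):=(1+|s|/S)^{-r}.$$
Note that
$$\Theta(s)\Theta(u)\le\Theta(s-u)\le\Theta(s)/\Theta(u).\tag{5.1}$$

Let $K(s):=\kappa\operatorname{sinc}^{20r}(s/(40r))$, where $\kappa\le1$ is chosen so that $\int K=1$. Then $K\in\mathcal E_{1/2}$ and $K(s)\le(40r/|s|)^{20r}$. Since $A_0$ is large, it follows that
$$\int_{-L/2}^{L/2}K\ge\frac12,\qquad\int K\Theta^{-4}\le c.$$
For the second inequality, use $\Theta^{-4}(u)\le e^4$ when $|u|\le L$, and $\Theta^{-4}(u)\le(|u|/r)^{4r}$ otherwise. By (5.1), the function $Z:=\Theta^4*K\in\mathcal E_{1/2}$ therefore satisfies
$$c^{-1}\Theta^4\le Z\le c\,\Theta^4.\tag{5.2}$$

Divide $[0,\pi n]$ into intervals $\mathcal I_j$, $1\le j\le n_0$, of equal length $\ell\in[2L,4L]$, and let $s_j$ be their midpoints.

**Lemma 5.1.** *There are $B_j\in\mathcal E_{1/2}$ with $0\le B_j\le1$, $\sum_jB_j^\sharp\equiv1$ and $B_j\ge1/4$ on $\mathcal I_j$, such that*
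$$B_j(s)\le\big(r/|s-s_j|\big)^{19r},\qquad|s-s_j|\ge5L,\tag{5.3}$$
$$|B_j(t+i\tau)|\le1+\frac{2|\tau|}r\big(1+e^{(|\tau|-3r)/2}\big),\qquad t,\tau\in\mathbb R.\tag{5.4}$$

*Proof.* Let $\chi$ be the probability density with $\hat\chi(\xi)=\Lambda(16r\xi)$. By Lemma 3.2, it is even and supported in $[-L/2,L/2]$, and
$$|\hat\chi(\xi)|\le2(1+2|\xi|)^{-4r}\le2e^{-4r|\xi|},\qquad|\xi|\le1/2.$$
Put $B_j:=\mathbf 1_{\mathcal I_j}*\chi*K$. The first three properties are immediate. The even density $\chi*K$ has mass at least $1/4$ on $[0,L]$, so $B_j\ge1/4$ on $\mathcal I_j$.

If $d:=|s-s_j|\ge5L$, then
$$B_j(s)\le\int_{|u|\ge d/2}K\le d\,(80r/d)^{20r}.$$
This gives (5.3), because $d/r\ge5A_0$ and $A_0$ is large.

Finally, $|\hat B_j(\xi)|\le4|\xi|^{-1}e^{-4r|\xi|}$ on the spectrum of $B_j$. Hence
$$|B_j(t+i\tau)-B_j(t)|\le\frac{2|\tau|}\pi\int_{-1/2}^{1/2}e^{-r|\xi|}e^{(|\tau|-3r)|\xi|}\,d\xi,$$
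and (5.4) follows. ∎

## 6. Non-interpolatory monotone approximation

In this section and the next, $f\in C^r[-1,1]\cap\Delta^{(1)}$, $g:=f'$, $\omega:=\omega_k(f^{(r)},\cdot)$, and
$$\tilde\rho_n(x):=\max\{\varphi(x)/n,\ S/n^2\},\qquad w(x):=\tilde\rho_n^{\,r}(x)\,\omega(\tilde\rho_n(x)).$$
The next theorem puts no restriction on $n$ other than $n\ge S$.

**Theorem 6.1.** *There is a polynomial $G_1$ of degree $\le(1+3/r)n$, nonnegative on $[-1,1]$, such that*
$$\int_{-1}^1(G_1-g)=0\qquad\text{and}\qquad\Big|\int_x^1(G_1-g)\Big|\le cLw(x),\quad|x|\le1.$$

*Proof.* Let $p:=r-2$, $\gamma:=g\circ X$ and $\varrho:=\tilde\rho_n\circ X$. Take $Q$ from (2.1) with $u=f^{(r)}$, and put $v:=f^{(r)}-Q$. The function $\varrho$ is $n^{-2}$-Lipschitz and at least $S/n^2$. Therefore
$$\varrho(t)\le\Big(1+\frac{|t-s|}S\Big)\varrho(s),\qquad|X'(t)|\le\varrho(t),\qquad|v(X(t))|\le c\,\omega(\varrho(t)).\tag{6.1}$$

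In Steps 1–3 the index $j$ is fixed, and
$$\varrho_j:=\varrho(s_j),\qquad\mu_j:=\varrho_j^{r-1}\omega(\varrho_j),\qquad d:=|s-s_j|,\qquad Y:=\max\{d,5L\}/r.$$
Then $Y\ge5A_0$ and $1+d/S\le Y$. So, for $t$ between $s_j$ and $s$,
$$\varrho(t)\le Y\varrho_j,\qquad|X(s)-X(t)|\le rY^2\varrho_j,\qquad Y^{-4r}\le\Theta^4(d).\tag{6.2}$$

**Step 1.** We construct $U_j\in\mathcal E_{1+3/r}$ with
$$0\le U_j(s)-\gamma(s)B_j(s)\le c\mu_j\Theta^4(d),\qquad s\in\mathbb R.\tag{6.3}$$
Taylor's formula at $X(s_j)$, followed by a substitution, gives
$$\gamma(s)B_j(s)=q(X(s))B_j(s)+\int_{s_j}^sB_j(s)H_t(s)\,v(X(t))X'(t)\,dt.$$
Here $q^{(r-1)}=Q$, so the first term on the right is in $\mathcal E_1$.

The part of the integral with $|t-s_j|>5L$ is present only when $d>5L$. By (6.1), (6.2) and (5.3), its absolute value is at most
$$cB_j(s)\cdot rY\cdot\frac{(rY^2\varrho_j)^p}{p!}\cdot Y^k\omega(\varrho_j)\cdot Y\varrho_j\le c\mu_jY^{4r}B_j(s)\le c\mu_j\Theta^4(d).$$

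Now let $|t-s_j|\le5L$, so that $\varrho(t)\le(1+5/r)\varrho_j$. We apply Lemma 3.1 with
$$H:=B_jH_t,\qquad\Omega(z):=\cos(z-t)D(z-t),\qquad D(z):=\operatorname{sinc}^2(z/r)\,\Lambda(8z/L).$$
By Lemma 3.2, both $H$ and $\Omega$ are in $\mathcal E_{1+3/r}$, and
$$|\Omega(t+i\tau)|\ge e^{|\tau|}/2,\qquad|D(u)|\le c(1+|u|/r)^{-2}\Theta^4(u),\quad u\in\mathbb R.$$
By (2.5) and $n\ge S$, we have $|X(t+i\tau)-X(t)|\le|\tau|\varrho(t)e^{2|\tau|/S}$. Hence
$$|H_t(t+i\tau)|\le c\,\frac{(|\tau|\varrho_j)^p}{p!}e^{|\tau|/r}.$$
Together with (5.4), this yields
$$J\le\frac{c\varrho_j^p}{p!}\int_0^\infty\Big(\tau^{p-1}+\frac{\tau^p}r\big(1+e^{(\tau-3r)/2}\big)\Big)e^{-(1-1/r)\tau}d\tau\le\frac{c\varrho_j^p}r\big(1+2^re^{-3r/2}\big)\le\frac{c\varrho_j^p}r.$$

Thus $B_jH_t\mathbf 1_{(t,\infty)}$ differs from an element of $\mathcal E_{1+3/r}$ by at most $c\varrho_j^p|D(s-t)|/r$. The same is true of $B_jH_t\mathbf 1_{(-\infty,t)}$, since $B_jH_t\in\mathcal E_1$. We use the first function for $t>s_j$ and the second for $t<s_j$.

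By (5.1), $\Theta(s-t)\le e^5\Theta(d)$. So, after integration in $t$, the total error is at most
$$c\mu_j\Theta^4(d)\int_{\mathbb R}\Big(1+\frac{|s-t|}r\Big)^{-2}\frac{dt}r\le c\mu_j\Theta^4(d).$$
We have found $A_j\in\mathcal E_{1+3/r}$ with $|\gamma B_j-A_j|\le c\mu_j\Theta^4(d)$. By (5.2), the function $U_j:=A_j+c\mu_jZ(\cdot-s_j)$, with $c$ large enough, satisfies (6.3).

**Step 2.** Let $M_j:=\int\gamma B_j\,d\nu$. We show that
$$\gamma(s)\le cY^{10r}\Big(\frac{M_j}{L\varrho_j}+\mu_j\Big),\qquad s\in\mathbb R.\tag{6.4}$$
Apply (2.2) to $u=g^{(r-1)}$ with $x_0=X(s_j)$ and $h=\varrho_j$, and integrate $r-1$ times from $x_0$. By (6.2), we get $q_j\in\Pi_{2r}$ with
$$|g-q_j|(X(s))\le c(rY^2)^k\omega(\varrho_j)\frac{(rY^2\varrho_j)^{r-1}}{(r-1)!}\le c\mu_jY^{5r}.\tag{6.5}$$

Let $I_j:=X(\mathcal I_j)$. We have $\sigma(s_j)\ge\ell/(4n)$ and $|I_j|\ge\sigma(s_j)\ell/(2n)$. Consequently,
$$|I_j|\ge\frac{L\varrho_j}{2r},\qquad\frac{|X(s)-X(s_j)|}{|I_j|}\le\frac{2d}\ell\Big(1+\frac{4d}\ell\Big)\le\frac{Y^2}8.$$
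Since $g\ge0$ and $B_j\ge1/4$ on $\mathcal I_j$, we also have $\int_{I_j}g\le4M_j$. The quantity $Y$ takes its least value on $\mathcal I_j$, so (2.3) and (6.5) imply
$$|q_j(X(s))|\le c\,r^2Y^{4r}\Big(\frac{rM_j}{L\varrho_j}+\mu_jY^{5r}\Big).$$
Using (6.5) once more, we arrive at (6.4).

**Step 3.** By (6.3) and (6.1),
$$\varepsilon_j:=\int(U_j-\gamma B_j)\,d\nu\le c\mu_j\varrho_j\int_{\mathbb R}\Big(1+\frac{|u|}S\Big)^{1-4r}du\le cL\varrho_j\mu_j.$$
Put $\theta_j:=M_j/(M_j+\varepsilon_j)$, or $\theta_j:=1$ if the denominator vanishes. Let
$$e_j:=\theta_jU_j-\gamma B_j=\theta_j(U_j-\gamma B_j)-(1-\theta_j)\gamma B_j.$$
Then $(1-\theta_j)M_j=\theta_j\varepsilon_j\le\varepsilon_j$. It follows that
$$\int e_j\,d\nu=0,\qquad\int|e_j|\,d\nu\le2\varepsilon_j.$$

It also follows, by (6.4), that $(1-\theta_j)\gamma(s)\le c\mu_jY^{10r}$. With (5.3), (6.2) and (6.3), this gives $|e_j(s)|\le c\mu_j\Theta^4(d)$ for $d\ge5L$. Hence
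$$\int_{|t-s_j|\ge d}|e_j|\,d\nu\le cL\varrho_j\mu_j\Theta^3(d),\qquad d\ge0.\tag{6.6}$$
Indeed, for $d\le5L$ we use the bound $2\varepsilon_j$. For $d\ge5L$ we use (6.1) and $\int_0^\infty(1+u/S)^{1-r}du\le cL$.

**Step 4.** Let $G_1:=\sum_j\theta_jU_j^\sharp$. This is a nonnegative polynomial of degree $\le(1+3/r)n$, and $G_1-g=\sum_je_j^\sharp$. In particular, $\int_{-1}^1(G_1-g)=0$.

Let $x=X(s)$ with $0\le s\le\pi n$. The interval $\{t:|t-s_j|<|s-s_j|\}$ contains no solution of $X(t)=x$. So it lies either in $\{t:X(t)\ge x\}$ or in the complement of this set. Since $\int e_j\,d\nu=0$, in both cases (2.4) and (6.6) give
$$\Big|\int_x^1e_j^\sharp\Big|\le cL\varrho_j\mu_j\Theta^3(s-s_j)\le cLw(x)\Theta(s-s_j).$$
In the last step we used $\varrho_j\mu_j\le cw(x)(1+|s-s_j|/S)^{r+k}$, which follows from (6.1). Finally, $\sum_j\Theta(s-s_j)\le2+\ell^{-1}\int\Theta\le c$. ∎

## 7. Restoring interpolation at the endpoints

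Here we abbreviate
$$y:=\frac{n\varphi(x)}S,\qquad w_0(x):=\Big(\frac{\varphi(x)}n\Big)^r\omega\Big(\frac{\varphi(x)}n\Big),\qquad c_0:=136.$$

**Lemma 7.1.** *For $n\ge6S$ there is an even polynomial $V$ of degree $\le n/r$, nonincreasing on $[0,1]$, such that on $[-1,1]$*
$$0\le V\le1,\qquad V\le y^{4r},\qquad1-V\le\Big(\frac{c_0}{2y}\Big)^{4r}.$$

*Proof.* Let $N:=\lfloor n/(6S)\rfloor$, and define a polynomial $T$ by $T(\sin^2\theta):=\big(\frac{\sin N\theta}{N\sin\theta}\big)^4$. On $[0,1]$ we have $0\le T(z)\le\min\{1,(N^2z)^{-2}\}$, and $T\ge1/8$ on $[0,N^{-2}]$. Therefore $\beta(z):=\int_0^zT\big/\int_0^1T$ satisfies
$$\beta(z)\le8N^2z,\qquad1-\beta(z)\le8/(N^2z).$$
The polynomial
$$B(u):=\sum_{l=2r}^{4r-1}\binom{4r-1}lu^l(1-u)^{4r-1-l}$$
increases from $0$ to $1$ on $[0,1]$. Also, $B(u)\le(4u)^{2r}$ and $1-B(u)=B(1-u)$. Take $V:=B(\beta(\varphi^2))$. ∎

**Lemma 7.2.** *Suppose that, for all large $n$, there is a polynomial $U\ge0$ on $[-1,1]$, of degree $\le(1+c/r)n$, such that*
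$$|F_0(x)|\le M(1+y)^2w_0(x),\qquad|x|\le1.$$
*Here $F_0(x)$ is the integral of $U-g$ between $x$ and the nearest endpoint, and $M$ does not depend on $n$. Then, for all large $n$, there is a nondecreasing polynomial $P$ of degree $\le(1+c/r)n$ with*
$$|f(x)-P(x)|\le c\big(L+M\min\{1,(c_0/y)^r\}\big)w_0(x),\qquad|x|\le1,\tag{7.1}$$
$$|f(x)-P(x)|\le\sup_{|x|\le|x'|\le1}|F_0(x')|+c\,\varphi^{2r}(x)\,\omega(\varphi(x)/n),\qquad y\le1.\tag{7.2}$$

*Proof.* We may assume that $f$ is not constant. With $G_1$ from Theorem 6.1, put
$$G:=(1-V)U+VG_1\ge0.$$
We give the estimates for $x\ge0$. For $x<0$ they are the same, with integrals over $[-1,x]$.

If $F(x)=\int_x^1\psi$, then integration by parts gives
$$\int_x^1(1-V)\psi=(1-V(x))F(x)+\int_x^1F|V'|,\qquad\int_x^1V\psi=V(x)F(x)-\int_x^1F|V'|.$$
Since $V(1)=0$, these two integrals are bounded by $\sup_{[x,1]}|F|$ and by $2V(x)\sup_{[x,1]}|F|$, respectively.

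Let $w_*:=(c_0S/n^2)^r\omega(c_0S/n^2)$, which is the value of $w_0$ at $y=c_0$. We claim that
$$|F|\le(1+y)^2\max\{w_0,w_*\}\quad\text{implies}\quad\Big|\int_x^1(1-V)\psi\Big|\le cw_*.\tag{7.3}$$
Indeed, $|F|\le cw_*$ where $y\le c_0$. On the set where $2^{l-1}c_0\le y\le2^lc_0$, $l\ge1$, we have $|F|\le c2^{l(r+k+2)}w_*$, while $1-V$ and the variation of $V$ are at most $2^{-4rl}$. Summing over $l$ proves (7.3).

Use the bound by $\sup|F_0|$ for $y\le c_0$. For $y\ge c_0$, use (7.3) and $w_*\le(c_0/y)^rw_0$. This gives
$$\Big|\int_x^1(1-V)(U-g)\Big|\le cM\min\{1,(c_0/y)^r\}\,w_0(x).\tag{7.4}$$
Next, $w=w_0$ for $y\ge1$, and $w\le cy^{-r-k}w_0$ for $y\le1$. Therefore
$$\Big|\int_x^1V(G_1-g)\Big|\le cLV(x)w(x)\le cL\min\{1,y^r\}\,w_0(x).\tag{7.5}$$
Note that $Ly^rw_0=LS^{-r}\varphi^{2r}\omega(\varphi/n)\le\varphi^{2r}\omega(\varphi/n)$.

It remains to correct the total integral. By Theorem 6.1,
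$$\delta:=\int_{-1}^1(G-g)=\int_{-1}^1(1-V)(U-g)-\int_{-1}^1(1-V)(G_1-g).$$
So (7.3) gives $|\delta|\le c(M+L)w_*$.

By this and (7.4), (7.5), $\int_{-1}^xG\to f(x)-f(-1)$ uniformly as $n\to\infty$. Hence $\int_{-1}^1G$ stays bounded, and $\int_{-1}^1G\varphi^{4r}\to\int_{-1}^1g\varphi^{4r}>0$. For large $n$, the number $\eta:=\delta\big/\int_{-1}^1G\varphi^{4r}$ thus satisfies
$$|\eta|\le Cn^{-2r}\omega(1/n)\le1.$$
The polynomial
$$P(x):=f(-1)+\int_{-1}^xG\,(1-\eta\varphi^{4r})$$
is nondecreasing, has degree $\le(1+c/r)n$, and satisfies $P(1)=f(1)$. For $x\ge0$,
$$f(x)-P(x)=\int_x^1(1-V)(U-g)+\int_x^1V(G_1-g)-\eta\int_x^1G\varphi^{4r}.$$
For large $n$, the absolute value of the last term is at most
$$Cn^{-2r}\varphi^{4r-k}(x)\,\omega(\varphi(x)/n)\le n^{-r}\varphi^{2r}(x)\,\omega(\varphi(x)/n).$$
Now (7.1) follows from (7.4) and (7.5). To get (7.2), bound the first integral by $\sup_{[x,1]}|F_0|$ instead. ∎

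## 8. A small function with an oscillating derivative of high order

In this section the constants are absolute, $m$ is a sufficiently large integer, and $T:=\frac1{50}m\log m$.

**Lemma 8.1.** *If $1\le q\le1+m^{-1/2}$, then there is $u\in C^m[-T,T]$ such that $|u(s)-\cos qs|\le1/m$ and $|u^{(m)}(s)|\le1/m$ on $[-T,T]$.*

*Proof.* Equip $C[-T,T]\times C[-T,T]$ with the maximum norm. Let $d$ be the distance from $(\cos qs,0)$ to the subspace of all pairs $(u,u^{(m)})$, and suppose that $d>0$. By the Hahn–Banach theorem, there are real measures $\mu_0,\mu_1$ on $[-T,T]$ with $\|\mu_0\|+\|\mu_1\|\le1$ such that
$$\int\cos qs\,d\mu_0=d,\qquad\int u\,d\mu_0+\int u^{(m)}d\mu_1=0\quad\text{for all }u.$$
Then
$$\Phi(z):=\int e^{izs}d\mu_0(s)=-(iz)^m\int e^{izs}d\mu_1(s).$$
Hence $|\Phi(z)|\le e^{T|\operatorname{Im}z|}$ in $\mathbb C$, and $|\Phi(\xi)|\le\min\{1,|\xi|^m\}$ on $\mathbb R$.

In each half-plane, $\log|\Phi(z)|-T|\operatorname{Im}z|$ is majorized by the Poisson integral of its boundary values. Since $\log(1-t)\le-t$, we get
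$$\log|\Phi(z)|\le|\operatorname{Im}z|\Big(T-\frac m\pi\int_0^1\frac{t\,dt}{|z-1+t|^2}\Big).$$
Let $\varepsilon:=m^{-1/2}$ and $|z-1|\le2\varepsilon$. Then $|z-1+t|\le2t$ for $t\ge2\varepsilon$, so the expression in parentheses is at most
$$T-\frac m{4\pi}\log\frac1{2\varepsilon}\le-\frac{m\log m}{75}.$$
Averaging the subharmonic function $\log|\Phi|$ over the circle $|z-q|=\varepsilon$, we find
$$\log d\le\log|\Phi(q)|\le-\frac2{75\pi}\sqrt m\log m<-\log m.$$
Thus $d<1/m$. ∎

**Lemma 8.2.** *There is a function $g\ge0$ on $\mathbb R$, with $g^{(m-1)}$ Lipschitz and $|g^{(m)}|\le c$, that has the following property. If $H$ is nondecreasing, has spectrum in $[-1,1]$, and*
$$\Big|H(s)-\int_0^sg\Big|\le M,\qquad s\in\mathbb R,$$
*then $M\ge c^{-1}m\log m$.*

*Proof.* Let $a:=10^4$, $q:=1+a/m$ and $b:=T-2m\ge\frac1{60}m\log m$.

**The function.** With $u$ from Lemma 8.1, put $g_0(s):=\cos qs-u(s)+1/m$ on $[-T,T]$. There, $0\le g_0\le2/m$. Extend $g_0$ to $\mathbb R$ by its Taylor polynomials of degree $m-1$ at $\pm T$. Then $|g_0^{(m)}|\le c_2:=e^a+1$.

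For $s>T$, the Lagrange interpolation formula with the nodes $T-2l$, $0\le l<m$, and its remainder give
$$|g_0(s)|\le\sum_{l=0}^{m-1}\frac{(s-b)^{m-1}}{2^{m-1}\,l!\,(m-1-l)!}+c_2\frac{(s-b)^m}{m!}\le(c_2+1)\frac{(s-b)^m}{m!}.$$
A symmetric estimate holds for $s<-T$. Hence
$$g(s):=g_0(s)+(c_2+1)\frac{(|s|-b)_+^m}{m!}$$
is nonnegative, satisfies $|g^{(m)}|\le c$, and equals $g_0$ on $[-b,b]$.

**A test function.** Let $N:=\lceil\log m\rceil$ and $\delta:=a/(4Nm)$. Define
$$\chi:=\mathbf 1_{[-b/2,b/2]}*\kappa\operatorname{sinc}^{2N}(\delta\,\cdot),\qquad\psi(s):=\chi(s)\cos(qs+m\pi/2),$$
where $\kappa\le1$ makes the kernel a probability density. Then $0\le\chi\le1$, $\int\chi=b$ and $\chi\in\mathcal E_{a/(2m)}$. The spectrum of $\psi$ lies in $\{1+\frac a{2m}\le|\xi|\le1+\frac{3a}{2m}\}$. By Bernstein's inequality, $|\psi^{(m)}|\le e^{2a}$, and all derivatives of $\psi$ are integrable.

Let $s$ be real with $|s|\ge b$, and let $|z-s|\le m+1$. Then $|z-t|\ge|s|/3$ for $t\in[-b/2,b/2]$. Also $3/(\delta b)\le e^{-2}$. Hence
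$$|\chi(z)|\le be^a\Big(\frac3{\delta|s|}\Big)^{2N}\le c\,b\,m^{-4}(b/s)^2.$$
On the same disc, $|\cos(qz+m\pi/2)|\le ce^m$. Cauchy's estimate and Stirling's formula now give $|\psi^{(m+1)}(s)|\le c\sqrt m\,b\,m^{-4}(b/s)^2$. Therefore
$$\int_{|s|>b}\big(\chi+|\psi^{(m+1)}|\big)\le1.\tag{8.1}$$

On $[-b,b]$ we have $g^{(m)}(s)=q^m\cos(qs+m\pi/2)-u^{(m)}(s)$. Moreover, $\int\chi(s)\cos^2(qs+m\pi/2)\,ds=b/2$, because $\hat\chi(\pm2q)=0$. So (8.1) implies
$$\int g^{(m)}\psi\ge\frac b2-\frac bm-c\ge\frac b3.\tag{8.2}$$

**The lower bound.** Let $E(s):=H(s)-\int_0^sg$. The spectra of $H$ and $\psi$ are disjoint, so
$$\int E\,\psi^{(m+1)}=(-1)^m\int g^{(m)}\psi.\tag{8.3}$$
To justify this, replace $\psi(s)$ by $\psi(s)\vartheta(\varepsilon s)$, where $\vartheta$ is a Schwartz function with compact spectrum and $\vartheta(0)=1$. For small $\varepsilon$ the identity follows by integration by parts. We may then let $\varepsilon\to0$, since $E$ and $g^{(m)}$ are bounded.

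As $H$ is nondecreasing and $0\le g\le2/m$ on $[-b,b]$, the variation of $E$ on this interval is at most
$$H(b)-H(-b)+\int_{-b}^bg\le2M+2\int_{-b}^bg\le2M+\frac{8b}m.$$
Integrate by parts once over $[-b,b]$ on the left of (8.3), and use (8.1) outside this interval. With (8.2), we obtain
$$\frac b3\le M+e^{2a}\Big(4M+\frac{8b}m\Big).$$
For large $m$, this yields $M\ge b/c$. ∎

## 9. Proofs of Theorems 1.2, 1.3 and 1.6

**Proof of Theorem 1.2.** Let $U\ge g\ge0$ be given by Theorem 4.1 with $h=g=f'$ and $m=r-1$. For $x=\cos\theta\ge0$, the function $F_0$ of Lemma 7.2 satisfies
$$|F_0(x)|\le c\,n^{1-r}\omega\Big(\frac{\varphi(x)}n\Big)\int_0^\theta\sin^rt\,dt.$$
If $\theta\le\pi/4$, the integral is at most $c\,r^{-1}\sin^{r+1}\theta$, so $|F_0|\le c(n\varphi/r)w_0=cLyw_0$. If $\pi/4\le\theta\le\pi/2$ and $n\ge S^2$, then $|F_0|\le cnw_0\le cy^2w_0$. The case $x<0$ is symmetric.

Thus Lemma 7.2 applies with $M=cL$. It yields a nondecreasing polynomial $P$ of degree $\le(1+c/r)n$ with $|f-P|\le cLw_0$.

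Given a large degree $N$, use this with $n:=\lfloor N/(1+c/r)\rfloor$. Then $P\in\Pi_N$ and $(N/n)^{r+k}\le c$. Hence $w_0\le c(\varphi/N)^r\omega(\varphi/N)$, which proves (1.3). ∎

**Proof of Theorem 1.6.** For $r\le6$, Theorem 1.1 suffices. For $r\ge7$, apply Lemma 7.2 with $k=2$, $U=P_n'$ and $M=c(r)$, where $P_n$ and $c(r)$ come from Theorem 1.1. In this case $|F_0|=|f-P_n|$.

Estimate (7.1) gives the asserted form of (1.1). If $1-|x|\le n^{-2}$, then $y\le1$, and (7.2) together with (1.2) for $P_n$ gives (1.2) for $P$. The degree is adjusted as in the preceding proof. ∎

**Proof of Theorem 1.3.** Let $m:=r-1$, take $g$ from Lemma 8.2, and put $F(s):=\int_0^sg$.

We first truncate $g$. Fix a smooth function $\vartheta$ with $0\le\vartheta\le1$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Let
$$g_j(s):=g(s)\,\vartheta(R_j^{-1}\log|s|),\qquad R_j\ge1.$$
For $|s|\ge1$ and $1\le l\le m$, we have $|g^{(m-l)}(s)|\le C|s|^l$, while the $l$th derivative of the second factor is at most $C/(R_j|s|^l)$. So, if $R_j$ is large enough, then $g_j\ge0$ has compact support, $g_j=g$ on $[-j,j]$, and $|g_j^{(m)}|\le c_3$ with an absolute constant $c_3$.

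Let $x_j:=2^{-j}$, $j\ge1$. Choose increasing integers $n_j$ such that $[-j,j]\cup\operatorname{supp}g_j\subset(-n_jx_j/4,\,n_jx_j/4)$. Define $f$ by $f(-1):=0$ and
$$f'(x):=\sum_{j\ge1}n_j^{-m}g_j\big(n_j(x-x_j)\big).$$
The terms have disjoint supports. Hence $f\in W^r\cap\Delta^{(1)}$ and $\|f^{(r)}\|_\infty\le c_3$.

Suppose that $M>\limsup_{n\to\infty}n^rE_n^{(1)}(f)$. For all large $j$, take $P_j\in\Pi_{n_j}\cap\Delta^{(1)}$ with $\|f-P_j\|_\infty\le Mn_j^{-r}$. Put $X_j(s):=\sin(\arcsin x_j+s/n_j)$ and
$$F_j(s):=n_j^r\big(f(X_j(s))-f(x_j)\big),\qquad H_j(s):=n_j^r\big(P_j(X_j(s))-f(x_j)\big).$$
Then $|H_j-F_j|\le M$ on $\mathbb R$. The function $H_j$ has spectrum in $[-1,1]$ and is nondecreasing on $[-n_j,n_j]$.

Since $n_j(X_j(s)-x_j)\to s$, we have $F_j\to F$ locally uniformly. Taylor's formula for $f$ at $x_j$, with $|X_j(s)-x_j|\le|s|/n_j$, shows that $|F_j(s)|\le C(1+|s|)^r$ on $\mathbb R$, uniformly in $j$.

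By Helly's theorem, a subsequence of $(H_j)$ converges pointwise to a nondecreasing function $H$ with $|H-F|\le M$. By dominated convergence, it also converges in the sense of tempered distributions, so $H$ has spectrum in $[-1,1]$. Lemma 8.2 now gives $M\ge c^{-1}m\log m$. The function $f/c_3$ therefore has the required properties. ∎

## References

1. Yu. A. Brudnyi, *Generalization of a theorem of A. F. Timan*, Dokl. Akad. Nauk SSSR **148** (1963), 1237–1240.
2. R. A. DeVore, *Monotone approximation by polynomials*, SIAM J. Math. Anal. **8** (1977), 906–921.
3. R. A. DeVore and G. G. Lorentz, *Constructive Approximation*, Springer, 1993.
4. R. A. DeVore and X. M. Yu, *Pointwise estimates for monotone polynomial approximation*, Constr. Approx. **1** (1985), 323–331.
5. V. K. Dzyadyk and I. A. Shevchuk, *Theory of Uniform Approximation of Functions by Polynomials*, de Gruyter, 2008.
6. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
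7. K. A. Kopotun, D. Leviatan, I. Petrova and I. A. Shevchuk, *Interpolatory pointwise estimates for convex polynomial approximation*, arXiv:2001.03769.
8. K. A. Kopotun, D. Leviatan and I. A. Shevchuk, *Interpolatory pointwise estimates for monotone polynomial approximation*, arXiv:1711.07083.
9. K. A. Kopotun, D. Leviatan and I. A. Shevchuk, *Uniform and pointwise shape preserving approximation (SPA) by algebraic polynomials: an update*, SMAI J. Comput. Math. **S5** (2019), 99–108.
10. K. A. Kopotun, D. Leviatan and I. A. Shevchuk, *Exact pointwise estimates for polynomial approximation with Hermite interpolation*, arXiv:2006.03126.
11. F. Littmann, *Entire approximations to the truncated powers*, Constr. Approx. **22** (2005), 273–295.
12. R. M. Trigub, *On approximation of functions by polynomials and by entire functions of exponential type*, arXiv:1903.10799.
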